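\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{headtheorem}{Theorem}
\renewcommand{\theheadtheorem}{\Alph{headtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sylv}{Sylv}
\DeclareMathOperator{\sylv}{sylv}
\DeclareMathOperator{\Morl}{Morl}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Isat}{I^{\mathrm{sat}}}
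\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bb}{\mathfrak{b}}

\title{Sylvester and Morley forms on arbitrary projective toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I$ be the ideal generated by $n+1$ generic forms with $n$-dimensional Newton polytopes on a projective toric variety $X$ of dimension $n$. Busé and Checa proved a duality for graded components of $\Isat/I$, and made it explicit in some degrees when $X$ satisfies a positivity condition. We remove this condition. Our Sylvester forms are signed sums over the simplices containing a given point, and they are dual to the monomials on every $X$ and in every characteristic. We then construct toric Morley forms, which give a closed formula for the duality in degrees where the dual module need not be free. Finally, we give an explicit inverse in the whole range of the duality theorem. It can be chosen with integer coefficients if $n\le 4$, whereas for every $n\ge5$ denominators can be unavoidable. As an application, we obtain explicit complexes whose determinant is the sparse resultant.
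\end{abstract}

\section{Introduction}

To eliminate variables from homogeneous equations, one saturates the ideal that they generate. The elements of the saturation are called \emph{inertia forms}. Take the ideal $I$ of $n+1$ generic forms of degrees $d_0,\dots,d_n$ in $C=A[x_0,\dots,x_n]$, where $A$ is the ring of their coefficients. Its inertia forms are governed by the duality
\begin{equation}\label{eq:duality}
(\Isat/I)_{\delta-\nu}\simeq\Hom_A((C/I)_\nu,A),
\end{equation}
where $\delta=\sum_i(d_i-1)$. Jouanolou \cite{Jou} made it explicit in two steps. For $\nu<\min_i d_i$, \emph{Sylvester forms} give the basis dual to the monomials of degree $\nu$. For arbitrary $\nu$, the isomorphism is given by a Bezoutian determinant, the \emph{Morley form}. The duality and the Sylvester forms were extended to products of projective spaces by Busé, Chardin and Nemati \cite{BCN}, and to toric varieties by Busé and Checa \cite{BC}.

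Let $\kk$ be a field or $\ZZ$. Let $X_\Sigma$ be a projective toric variety of dimension $n\geq1$, with character lattice $M$, Cox ring $R=\kk[x_\rho:\rho\in\Sigma(1)]$ and irrelevant ideal $\bb$. Fix nef Cartier classes $\alpha_0,\dots,\alpha_n$ which are big, that is, whose polytopes are $n$-dimensional. Let $\cA_i$ be the set of exponents of the monomials of degree $\alpha_i$, and put
\[
F_i=\sum_{a\in\cA_i}c_{i,a}x^a,\qquad A=\kk[c_{i,a}],\qquad C=A\otimes_\kk R,\qquad I=(F_0,\dots,F_n),\qquad B=C/I .
\]
We write $\Isat=(I:\bb^\infty)$, $\one=(1,\dots,1)$, $\beta=\deg x^{\one}$ and $\delta=\alpha_0+\dots+\alpha_n-\beta$.

In \cite[Theorem 3.1]{BC}, the duality \eqref{eq:duality} is proved when $\Sigma$ has a smooth maximal cone $\sigma$, the class $\nu$ is nef and Cartier, and $\delta-\nu$ avoids a region $\Gamma_0\cup\Gamma_1$ defined by local cohomology. The explicit version \cite[Theorems 4.1 and 4.2]{BC} needs much more. The field $\kk$ lies in $\mathbb C$, the class $\nu$ is smaller than each $\alpha_i$ in the coordinates given by $\sigma$, and $X_\Sigma$ is \emph{$\sigma$-positive}, which means that every ray outside $\sigma$ lies in $-\sigma$. The last condition already fails for the del Pezzo surface of degree six.

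Our first result needs no condition on $X_\Sigma$; see Theorem \ref{thm:sylv}. Orient $M_\RR$. For $p_0,\dots,p_n\in M_\RR$, set
\[
\theta(p_0,\dots,p_n)=\begin{cases}\sgn\det(p_1-p_0,\dots,p_n-p_0)&\text{if }0\in\operatorname{conv}(p_0,\dots,p_n),\\0&\text{otherwise.}\end{cases}
\]
We identify $M_\RR$ with the space of real exponents of degree $0$.

\begin{headtheorem}\label{thmA}
Let $\nu\in\Cl(X_\Sigma)$ be such that every $\alpha_i-\nu$ is big, and choose generic positive real exponents $q_i$ of degree $\alpha_i-\nu$. For every monomial $x^\mu\in R_\nu$,
\[
\Sylv_\mu=\sum_{m_0\in\cA_0,\dots,m_n\in\cA_n}\theta(m_0-\mu-q_0,\dots,m_n-\mu-q_n)\,c_{0,m_0}\cdots c_{n,m_n}\,x^{m_0+\dots+m_n-\mu-\one}
\]
is an inertia form. Let $\sylv_\mu$ be its class modulo $I$. The class $\sylv_0$ obtained for $\nu=0$ is a basis of $(\Isat/I)_\delta$, and for $x^\kappa,x^\mu\in R_\nu$,
\[
x^\kappa\sylv_\mu=\begin{cases}\sylv_0&\text{if }\kappa=\mu,\\0&\text{if }\kappa\neq\mu.\end{cases}
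\]
The $\sylv_\mu$ form an $A$-basis of a direct summand of $(\Isat/I)_{\delta-\nu}$, and of the whole module if $\delta-\nu\notin\Gamma_1$.
\end{headtheorem}

This covers all the cases of \cite[Theorems 4.1 and 4.2]{BC}; see Remark \ref{rem:compare}. The second result is a toric version of Jouanolou's second step, in which $\nu$ may exceed the $\alpha_i$; see Theorem \ref{thm:morley} for a more general statement. For $J\subset V=\{0,\dots,n\}$ we write $\alpha_J=\sum_{j\in J}\alpha_j$.

\begin{headtheorem}\label{thmB}
Suppose that $\nu$ is nef, that $\alpha_V-\nu$ is nef and big, and that for every other $J\subset V$ either $\nu-\alpha_J$ is nef or $\alpha_J-\nu$ is nef and big. Then \eqref{eq:duality} holds, and it is given by $\phi\mapsto\sum_\mu\phi(x^\mu)\Morl_\mu$. The forms $\Morl_\mu$ are linear in the coefficients of each $F_i$, and their integer coefficients are the signed counts of simplices in Definition \ref{def:morley}.
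\end{headtheorem}

One would like such a formula in every degree outside $\Gamma_0\cup\Gamma_1$. The third result says how far this is possible; see Theorems \ref{thm:duality} and \ref{thm:integral}.

\begin{headtheorem}\label{thmC}
Over any field, \eqref{eq:duality} holds for every $\nu\in\Cl(X_\Sigma)$ with $\delta-\nu\notin\Gamma_0\cup\Gamma_1$, and it is given by the explicit forms \eqref{eq:filledform}. For $n\le4$ these forms can be chosen with integer coefficients that do not depend on the field. For every $n\ge5$ there is an example over $\QQ$, with $\nu$ nef, $\delta-\nu\notin\Gamma_0\cup\Gamma_1$ and $B_\nu=C_\nu$, in which no family of forms with integer coefficients is dual to the monomials.
\end{headtheorem}

Thus no signed count of simplices can cover the whole range of the duality theorem in all dimensions.

For $\nu=0$, the problem is that of finding an element of toric residue one. Determinantal solutions were given by Cattani, Cox and Dickenstein \cite{CCD} and by Khetan and Soprunov \cite{KS}, and the idea of reading toric residues as topological degrees is due to Soprunov \cite{Sop}. The function $\theta$ is the classical simplicial Euler cocycle; see \cite{Sul}. In other degrees, Morley forms play the role of the Bézout blocks of resultant complexes. Such blocks are known for $\PP^n$ \cite{DD}, for certain multihomogeneous systems \cite{DE}, and for unmixed systems in two and three variables \cite{Kh2,Kh3}. Groh and Zach \cite{GZ} recently gave an algorithm for the differentials of Weyman complexes on any toric variety, and expressed doubt that Bezoutians extend to this setting in an obvious way. The first assertion of Theorem \ref{thmC} is a diagram chase of the same kind as theirs, on the double complex behind \cite[Theorem 3.1]{BC}, and we claim no novelty for that method. Our main contributions are the closed formulas of Theorems \ref{thmA} and \ref{thmB} and the dimension threshold in Theorem \ref{thmC}.

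Section \ref{sec:prelim} collects the tools we need, and Section \ref{sec:duality} constructs the duality map. Sylvester forms and Morley forms are treated in Sections \ref{sec:sylv} and \ref{sec:morley}, and integrality in Section \ref{sec:integral}. Section \ref{sec:appl} applies the results to resultants and elimination matrices.

\section{Preliminaries on toric geometry}\label{sec:prelim}

Our reference for toric varieties is \cite{CLS}.

\paragraph{Real exponents.}
Let $u_\rho\in N$ be the primitive generator of the ray $\rho$, and let $E=\RR^{\Sigma(1)}$. The degree map $\pi:E\to\Cl(X_\Sigma)_\RR$ has kernel $M_\RR$, embedded by $p\mapsto(\langle p,u_\rho\rangle)_\rho$. For an integral or real class $\gamma$, let $E_\gamma$ be the fiber of $\pi$ over $\gamma$. Inequalities between vectors, strict or not, are required in every coordinate.

A class $\gamma$ is \emph{big} if $E_\gamma$ contains a vector $>0$. It is \emph{nef} if, for every $\sigma\in\Sigma(n)$, it contains a vector $v_\sigma\ge0$ that vanishes on $\sigma(1)$. If $\gamma$ is nef and big, then $E_\gamma$ contains positive vectors arbitrarily close to $v_\sigma$. For $\gamma=\alpha_i$, the vector $v_\sigma$ belongs to $\cA_i$, and we call it $m_{i,\sigma}$.

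Put $\cA=\cA_0\times\dots\times\cA_n$. For $m\in\cA$ we write $c_m=\prod_ic_{i,m_i}$ and $m_J=\sum_{j\in J}m_j$.

\begin{lemma}\label{lem:box}
Let $\gamma$ be a class and $l,r\in E$. Suppose that for every $\sigma\in\Sigma(n)$ there are $z,z'\in E_\gamma$ with $z>l$, $z'<r$, and $z\le z'$ on $\sigma(1)$. Then there is $y\in E_\gamma$ with $l<y<r$.
\end{lemma}

\begin{proof}
The hypothesis gives $l<r$. If the open box between $l$ and $r$ misses $E_\gamma$, then some nonzero linear form $b=b^+-b^-$, split into its positive and negative parts, is constant on $E_\gamma$ with value at least $b^+\cdot r-b^-\cdot l$. Being constant on $E_\gamma$ means that $\sum b^+_\rho u_\rho=\sum b^-_\rho u_\rho$. This vector lies in a maximal cone $\sigma$, so it equals $\sum s_\rho u_\rho$ with $s\ge0$ supported on $\sigma(1)$. The form $b^+-s$ is then constant on $E_\gamma$ as well. With the points $z,z'$ attached to $\sigma$, we get the contradiction
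\[
b\cdot z=(b^+-s)\cdot z'-(b^--s)\cdot z=b^+\cdot z'-b^-\cdot z+s\cdot(z-z')<b^+\cdot r-b^-\cdot l.\qedhere
\]
\end{proof}

\paragraph{The generic system.}
The next lemma is standard; compare \cite[Lemma 3.2]{BC}.

\begin{lemma}\label{lem:regular}
For every monomial $g\in\bb$, the sequence $F_0,\dots,F_n$ is regular in $C_g$, and $B_g$ is a polynomial ring over $R_g$. Hence $C/\Isat$ embeds in $B_{x^\one}$, and neither a monomial nor a nonzero element of $\kk$ is a zero divisor on $C/\Isat$.
\end{lemma}

\begin{proof}
For some $\sigma\in\Sigma(n)$, the monomials $x^{m_{i,\sigma}}$ are units in $C_g$. So the $F_i$ can replace the $c_{i,m_{i,\sigma}}$ as variables of $C_g$ over $R_g$. In particular each $B_g$ embeds in $B_{x^\one}$, which gives the last assertion.
\end{proof}

\paragraph{A cellular complex for local cohomology.}
Since $X_\Sigma$ is projective, $\Sigma$ is the fan over the faces of a polytope $\Pi\subset N_\RR$ with $0$ in its interior. We identify each face $G$, including $\emptyset$ and $\Pi$, with its set of vertices, viewed in $\Sigma(1)$. We orient the faces, giving $\Pi$ the orientation dual to that of $M_\RR$ and each vertex the sign $+$. For $S\subset\Sigma(1)$, let $\cC_k(S)$ be the free $\kk$-module on the faces $G\subset S$ of dimension $k-1$, with the cellular boundary $\partial$. The complex $\cC_\bullet(\Sigma(1))$ is exact. For other $S$, the complex $\cC_\bullet(S)$ computes the shifted reduced homology of a proper subcomplex of the sphere $\partial\Pi$. Set
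\[
\cC_k=\bigoplus_{a\in\ZZ^{\Sigma(1)}}Ax^a\otimes_\kk\cC_k(\{\rho:a_\rho\ge0\})=\bigoplus_{\dim G=k-1}C[x_\rho^{-1}:\rho\notin G].
\]
Thus $\cC_{n+1}=C$, and $\cC_0$ is the ring of Laurent polynomials. An element of $\cC_0$ is a boundary if and only if it has no term $x^a$ with $a<0$.

For every $C$-module $L$ we have $H_k(\cC_\bullet\otimes_CL)=H_\bb^{n+1-k}(L)$; compare \cite{EMS}. Indeed, the terms of $\cC_\bullet$ are flat and the claim is clear for $k=n+1$, so it suffices to check it when $L$ is the injective hull of $C/\mathfrak p$ for a prime $\mathfrak p$. In that case we get the chain complex of the interval of faces containing $\{\rho:x_\rho\in\mathfrak p\}$, which is exact unless this interval is $\{\Pi\}$.

In \cite{BC}, the region $\Gamma_i$ is the support of $\bigoplus_{p\le n}H^p_\bb(K_{p+i-1})$, where $i=0,1$ and $K_\bullet$ is the Koszul complex of $F_0,\dots,F_n$. Therefore
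\begin{equation}\label{eq:Gamma}
\delta-\nu\notin\Gamma_i\iff H_k(\cC_\bullet)_{\alpha_J-\beta-\nu}=0\ \text{ whenever }J\subset V\text{ and }k=|J|-1+i\ge1 .
\end{equation}
We will use the following form of the vanishing theorems of Demazure and Batyrev--Borisov; see \cite[\S9.2]{CLS}.

\begin{lemma}\label{lem:vanishing}
Let $\gamma\in\Cl(X_\Sigma)$, $\eta\in[0,1)^{\Sigma(1)}$ and $\gamma'=\gamma+\pi(\eta)$. If $\gamma'$ is nef, or if $-\gamma'$ is nef and big, then $H_k(\cC_\bullet)_{-\beta-\gamma}=0$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $\deg x^b=\gamma$. The summand of $x^{-b-\one}$ is $\cC_\bullet(S)$ with $S=\{\rho:b_\rho+\eta_\rho<0\}$, and we may assume $S\ne\Sigma(1)$. In both cases there is a function $\psi$, linear on each cone, with $\psi(u_\rho)=b_\rho+\eta_\rho$. The union of the faces contained in $S$ is a deformation retract of $U=\partial\Pi\cap\{\psi<0\}$, as one sees cell by cell.

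In the first case $\psi=\max_\sigma\langle b+\eta-v_\sigma,\cdot\rangle$ is convex, so $U$ is empty or contractible. In the second case $\psi$ is concave, so $\{\psi\ge0\}$ is a nonzero closed convex cone. It is pointed, because for a positive $q\in E_{-\gamma'}$ the linear form $b+\eta+q$ exceeds $\psi$ away from the origin. Hence $U$ is contractible.
\end{proof}

\section{An explicit duality theorem}\label{sec:duality}

Fix $\nu\in\Cl(X_\Sigma)$. Let $e_J$ be the standard basis of the exterior algebra on $e_0,\dots,e_n$, and consider the double complex
\[
D_k^l=\bigoplus_{|J|=l}(\cC_k)_{\alpha_J-\beta-\nu}\,e_J
\]
with the commuting differentials $\partial$ and $d=\sum_jF_j\,e_j\wedge{}$. We have $D^{n+1}_{n+1}=C_{\delta-\nu}$ and $dD^n_{n+1}=I_{\delta-\nu}$. By Lemma \ref{lem:regular},
\begin{equation}\label{eq:rows}
\text{$d$ is exact at $D_k^l$ whenever $k\le n$ and $l\le n$.}
\end{equation}

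\begin{definition}
A \emph{staircase} for $P\in C_{\delta-\nu}$ is a sequence $w_k\in D_k^k$, $0\le k\le n+1$, with $w_{n+1}=P$ and $\partial w_{k+1}=dw_k$. For $Q\in C_\nu$, we let $\phi_w(Q)\in A$ be the coefficient of $x^{-\one}$ in $Qw_0$.
\end{definition}

\begin{proposition}\label{prop:Phi}
A form $P\in C_{\delta-\nu}$ has a staircase if and only if $P\in\Isat$. The rule $P\mapsto\phi_w$ defines an $A$-linear map
\[
\Phi_\nu:(\Isat/I)_{\delta-\nu}\longrightarrow\Hom_A(B_\nu,A),
\]
and $\Phi_\nu(P)(Q)=\Phi_0(PQ)(1)$. If $\delta-\nu\notin\Gamma_1$, then $\Phi_\nu$ is injective.
\end{proposition}

\begin{proof}
The equation $\partial P=dw_n$ is solvable exactly when $P$ lies in $I$ after inverting each generator of $\bb$, that is, when $P\in\Isat$. Given $w_k$ with $1\le k\le n$, we have $d\partial w_k=\partial\partial w_{k+1}=0$, and \eqref{eq:rows} provides $w_{k-1}$.

Suppose that $P\in I$, say $P=dt_{n+1}$, and put $t_{n+2}=0$. If $w_{k+1}=\partial t_{k+2}+dt_{k+1}$, then $d(w_k-\partial t_{k+1})=0$. By \eqref{eq:rows}, there is $t_k\in D_k^{k-1}$ with
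\begin{equation}\label{eq:trivial}
w_k=\partial t_{k+1}+dt_k .
\end{equation}
At $k=0$ this gives $w_0=\partial t_1$, so $\phi_w=0$. Hence $\phi_w$ depends only on the class of $P$. It vanishes on $I_\nu$ because each $F_jw_0$ is a boundary. Multiplying by $Q$ turns a staircase for $P$ into one for $PQ$, which gives the stated identity.

Finally, let $\delta-\nu\notin\Gamma_1$ and $\phi_w=0$. Then $w_0$ has no term $x^{-\mu-\one}$ with $\mu\ge0$, so \eqref{eq:trivial} can be solved for $k=0$. If it holds for $k-1$, then $w_k-dt_k$ is a $\partial$-cycle in $D_k^k$, hence a boundary by \eqref{eq:Gamma}. At $k=n+1$ we obtain $P=dt_{n+1}\in I$.
\end{proof}

A \emph{filling} is a family of $\kk$-linear maps $h_S:\cC_\bullet(S)\to\cC_{\bullet+1}(S)$, for $S\subset\Sigma(1)$, such that $\partial h_S\partial=\partial$. Fillings exist over every field, and they involve only the face lattice of $\Pi$. Given $x^\mu\in R_\nu$, $m\in\cA$ and a permutation $\omega$ of $V$, let $S(\omega,k)$ be the set of coordinates in which $m_{\omega(k)}+\dots+m_{\omega(n)}$ is larger than $\mu$. We define $\varepsilon^h(\mu,m)\in\kk$ and $P^h_\mu$ by
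\begin{equation}\label{eq:filledform}
\varepsilon^h(\mu,m)\,[\Pi]=\sum_\omega\sgn(\omega)\,h_{S(\omega,0)}\cdots h_{S(\omega,n)}[\emptyset],
\qquad
P^h_\mu=\sum_{m\in\cA}\varepsilon^h(\mu,m)\,c_m\,x^{m_V-\mu-\one}.
\end{equation}
Since $\cC_{n+1}(S)=0$ for $S\neq\Sigma(1)$, each $P^h_\mu$ is a polynomial.

\begin{theorem}\label{thm:duality}
Let $h$ be a filling and suppose that $\delta-\nu\notin\Gamma_0$. For every $\phi\in\Hom_A(B_\nu,A)$, the form $P=\sum_{x^\mu\in R_\nu}\phi(x^\mu)P^h_\mu$ lies in $\Isat$ and satisfies $\Phi_\nu(P)=\phi$. In particular, $\Phi_\nu$ is an isomorphism if $\delta-\nu\notin\Gamma_0\cup\Gamma_1$.
\end{theorem}

\begin{proof}
Let $h$ act on $\cC_\bullet$ monomial by monomial. Put $w_0=\sum_\mu\phi(x^\mu)x^{-\mu-\one}$ and $w_{k+1}=hdw_k$. Expanding $(hd)^{n+1}$ gives $w_{n+1}=P$. It remains to see that each $dw_k$ is a $\partial$-boundary, for then $\partial w_{k+1}=dw_k$. For $a\ge0$, the coefficient of $x^{-a-\one}$ in $F_jw_0$ is $\phi(x^aF_j)=0$, which settles $k=0$. For $k\ge1$, induction gives $\partial dw_k=ddw_{k-1}=0$, and the cycles of $D_k^{k+1}$ are boundaries by \eqref{eq:Gamma}.
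\end{proof}

\section{Toric Sylvester forms}\label{sec:sylv}

We now build staircases from convex geometry, without using any vanishing of cohomology. For a nonempty face $G$ of $\Pi$, let $N_G\subset M_\RR$ be the cone of linear forms whose maximum on $\Pi$ is attained on all of $G$. It has codimension $\dim G$, and $N_\Pi=\{0\}$. As $0\in\Pi$,
\begin{equation}\label{eq:normal}
p\in N_G,\ \rho\in G\ \Longrightarrow\ \langle p,u_\rho\rangle\ge0 .
\end{equation}

We call a finite family of points of $M_\RR$ \emph{generic} if, for each $G$, their images in $M_\RR/\operatorname{span}N_G$, together with the origin, are in general affine position. Such a family stays generic when we add a point outside finitely many hyperplanes. For a generic $k$-simplex $s=(p_0,\dots,p_k)$, define
\[
\xi(s)=\sum_{\dim G=k}(s\cdot G)\,[G]\in\cC_{k+1}(\Sigma(1)).
\]
Here $(s\cdot G)=0$ if $s$ misses $N_G$. Otherwise $(s\cdot G)=\sgn\det(\langle p_a-p_0,g_b\rangle)_{1\le a,b\le k}$, where $(g_b)$ is a positive basis of the direction of $G$. We send the empty simplex to $[\emptyset]$. For $k=n$ we have $\xi(s)=\theta(s)[\Pi]$.

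\begin{lemma}\label{lem:chain}
For every generic simplex $s$ we have $\partial\xi(s)=\xi(\partial s)$. In particular, $\theta$ vanishes on the boundary of a generic $(n+1)$-simplex.
\end{lemma}

\begin{proof}
For $k=0$, the point $p_0$ lies in exactly one maximal cone $N_G$, so both sides equal $[\emptyset]$. Let $k\ge1$, view $s$ as an affine map on the standard simplex, and fix a face $G'$ of dimension $k-1$. By genericity, $s^{-1}(N_{G'})$ is empty or a segment. Each end of the segment either lies in one facet of the simplex, or is sent into one cone $N_G$ such that $G'$ is a facet of $G$, but not both.

Orient the segment by a vector $v$ such that $(v,f_1,\dots,f_{k-1})$ is a positive basis, where the images of the $f_a$ are dual to a positive basis of $G'$. An end of the first kind contributes to the coefficient of $[G']$ in $\xi(\partial s)$, with $+1$ if it is terminal and $-1$ if it is initial. At an end of the second kind, let $g$ point out of $G$ across $G'$. The contribution to the coefficient of $[G']$ in $\partial\xi(s)$ is the sign of the derivative of $\langle s(\cdot),g\rangle$ along $v$. Since $\langle\cdot,g\rangle$ is nonnegative on $N_{G'}$ and zero on $N_G$, this sign is $+1$ at an initial end and $-1$ at a terminal end. So the coefficient of $[G']$ in $\xi(\partial s)-\partial\xi(s)$ is the number of terminal ends minus the number of initial ends, which is $0$. For $k=n+1$ we have $\xi(s)=0$, and this gives the last assertion.
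\end{proof}

\begin{definition}\label{def:sylv}
Suppose that every $\alpha_i-\nu$ is big. Choose positive vectors $q_i\in E_{\alpha_i-\nu}$ such that the points $p_i=m_i-\mu-q_i$ form a generic family for all $m\in\cA$ and $x^\mu\in R_\nu$. The \emph{toric Sylvester form} of $x^\mu$ is
\[
\Sylv_\mu=\sum_{m\in\cA}\theta(p_0,\dots,p_n)\,c_m\,x^{m_V-\mu-\one}.
\]
\end{definition}

\begin{theorem}\label{thm:sylv}
In the situation of Definition \ref{def:sylv}, the following properties hold.
\begin{itemize}
\item[i)] $\Sylv_\mu$ belongs to $(\Isat)_{\delta-\nu}$, and $\Phi_\nu(\sylv_\mu)$ sends $x^\mu$ to $1$ and the other monomials to $0$.
\item[ii)] For $\nu=0$, the class $\sylv_0$ does not depend on the $q_i$ and is a basis of $(\Isat/I)_\delta$. For an arbitrary class $\gamma$,
\begin{equation}\label{eq:pairing}
QP=\Phi_\gamma(P)(Q)\,\sylv_0\qquad\text{for all }P\in(\Isat/I)_{\delta-\gamma},\ Q\in C_\gamma .
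\end{equation}
\item[iii)] The $\sylv_\mu$ are linearly independent, and $(\Isat/I)_{\delta-\nu}=\bigoplus_\mu A\sylv_\mu\oplus\ker\Phi_\nu$. If $\delta-\nu\notin\Gamma_1$, for instance if every $\alpha_i-\nu$ is also nef, then they form a basis that does not depend on the $q_i$.
\end{itemize}
\end{theorem}

\begin{proof}
For $J\subset V$, let $p_J$ be the simplex $(p_j)_{j\in J}$, in increasing order. It depends only on $\mu$ and $(m_j)_{j\in J}$. Put
\[
w_k=\sum_{|J|=k}\ \sum_{(m_j)_{j\in J}}\Big(\prod_{j\in J}c_{j,m_j}\Big)\,x^{m_J-\mu-\one}\,\xi(p_J)\,e_J .
\]
We claim that $w_k\in D_k^k$. Suppose that $[G]$ occurs in $\xi(p_J)$, and let $\rho\in G$. Some convex combination of the $p_j$, $j\in J$, lies in $N_G$. By \eqref{eq:normal}, one of these $p_j$ has a nonnegative $\rho$-coordinate, and then $(m_j)_\rho\ge\mu_\rho+(q_j)_\rho>\mu_\rho$. So the exponent of $x_\rho$ in $x^{m_J-\mu-\one}$ is nonnegative, as claimed. In particular $w_{n+1}=\Sylv_\mu$ is a polynomial.

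By Lemma \ref{lem:chain}, $\partial\xi(p_J)$ is the alternating sum of the $\xi(p_{J\setminus j})$. As $\xi(p_{J\setminus j})$ does not depend on $m_j$, summing over $m_j$ produces the factor $F_j$. Hence $\partial w_{k+1}=dw_k$. Since $w_0=x^{-\mu-\one}$, Proposition \ref{prop:Phi} gives i).

If every $\alpha_i-\nu$ is nef and big, then so is $\alpha_J-\nu$ for $J\ne\emptyset$, and $\delta-\nu\notin\Gamma_1$ by Lemma \ref{lem:vanishing}. This applies to $\nu=0$. So $\Phi_0$ is an isomorphism onto $A$ that sends $\sylv_0$ to $1$, and ii) follows from Proposition \ref{prop:Phi}. Finally, iii) follows from i) and the same proposition.
\end{proof}

This proves Theorem \ref{thmA}.

\begin{remark}\label{rem:compare}
The hypothesis on $\nu$ in \cite[Theorem 4.1]{BC} implies that $\alpha_i-\nu$ has an exponent that is zero on $\sigma(1)$ and positive elsewhere. Adding a small $p\in M_\RR$ that is positive on $\sigma(1)$ shows that $\alpha_i-\nu$ is big.

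The pairing in that theorem is only stated to be triangular, but it is diagonal when the determinants are built by distributing the terms of the $F_i$ among the columns. Indeed, $I$ is homogeneous for the $\ZZ^{\Sigma(1)}$-grading with $\deg c_{i,a}=-a$. The determinant attached to $x^\mu$ is multilinear in the coefficients and has degree $-\mu-\one$. Its product with $x^\kappa$ is therefore a scalar multiple of $\sylv_0$, and the scalar vanishes unless $\kappa=\mu$. So, for $\delta-\nu\notin\Gamma_1$, those determinants and our forms have the same classes up to a common scalar.
\end{remark}

In the examples with equal $\alpha_i$, we write $[a_0,\dots,a_n]=\det(c_{i,a_j})$.

\begin{example}\label{ex:hexagon}
Let the three Newton polygons be the hexagon $\Delta$ with vertices $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. The surface is not $\sigma$-positive for any $\sigma$. Let $\nu$ be the class of the triangle $\Delta_\nu$ with vertices $(0,0),(1,0),(0,1)$. Then $\alpha_i-\nu$ is nef and big, with polygon $-\Delta_\nu$. Work in torus coordinates $t$, and take all the $q_i$ close to one general point $q$ inside $-\Delta_\nu$. Then $\Sylv_\mu=\sum[a,b,c]\,t^{a+b+c-\mu}$, summed over the counterclockwise lattice triangles in $\Delta$ that contain $\mu+q$. For $\mu=(1,0)$ and $q$ near $(0,-\frac12)$, five triangles remain:
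\[
\Sylv_{(1,0)}=\sum_{c\in\Delta\cap\ZZ^2}[(1,-1),(1,0),c]\;t^{c+(1,-1)} .
\]
\end{example}

\begin{example}
The summand $\ker\Phi_\nu$ in iii) can be nonzero. On the blow-up of $\PP^2$ at a point, with line class $\ell$ and exceptional class $e$, take $\alpha_i=3\ell-e$ and $\nu=2\ell-2e$. Write $F_i=x_1G_i+x_2G_i'$, where $x_1,x_2$ are the variables of degree $\ell-e$. Then $G_0G_1'-G_0'G_1$ is an inertia form of degree $4\ell=\delta-\nu$. It is not in $(x_1,x_2)\supset I$ and does not involve the coefficients of $F_2$. So its class is not a combination of the $\sylv_\mu$.
\end{example}

\section{Toric Morley forms}\label{sec:morley}

To reach larger $\nu$, we replace the simplex of Definition \ref{def:sylv} by a triangulated section of the cube $[0,1]^V$. The vertices of the cube are the subsets of $V$, and its faces are the intervals $[T,U]$ with $T\subset U\subset V$. If $U\setminus T=\{j_0<j_1<\cdots\}$, we set
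\[
\partial[T,U]=\sum_a(-1)^a\big([T,U\setminus j_a]-[T\cup j_a,U]\big).
\]
A \emph{cut} is a family $\Lambda$ of subsets of $V$, closed under taking subsets, with $\emptyset\in\Lambda$ and $V\notin\Lambda$. A \emph{crossing edge} $(T,i)$ is an edge $[T,T\cup i]$ with $T\in\Lambda$ and $T\cup i\notin\Lambda$.

\begin{definition}\label{def:admissible}
A class $\nu\in\Cl(X_\Sigma)$ is \emph{admissible} for the cut $\Lambda$ if, for every crossing edge $(T,i)$ and every $a\in\cA_i$, there is a vector $z_{T,i}(a)\in E_{\nu-\alpha_T}$ such that
\[
z_{T,i}(a)<a,\qquad\text{and}\qquad z_{T,i}(a)>-\one\ \text{ if }T\neq\emptyset .
\]
It is \emph{comparable} if, for some $\eta\in[0,1)^{\Sigma(1)}$, the real class $\nu'=\nu+\pi(\eta)$ satisfies the hypotheses of Theorem \ref{thmB}.
\end{definition}

The vector $\eta$ plays the role of the shift in the construction of Canny and Emiris \cite{CE}.

\begin{lemma}\label{lem:admissible}
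If every $\alpha_i-\nu$ is big, or if $\nu$ is comparable, then $\nu$ is admissible for some cut.
\end{lemma}

\begin{proof}
In the first case take $\Lambda=\{\emptyset\}$ and $z_{\emptyset,i}(a)=a-q_i$.

In the second case, the sets $J$ such that $\nu'-\alpha_J$ is nef form a cut. Fix a crossing edge $(T,i)$, an exponent $a\in\cA_i$ and $\sigma\in\Sigma(n)$. Put $z=v_\sigma-\eta+p$, where $v_\sigma$ belongs to the nef class $\nu'-\alpha_T$, and $p\in M_\RR$ is small and negative on $\sigma(1)$. Since $\alpha_{T\cup i}-\nu'$ is nef and big, it has a positive exponent $q$ with $q\le-p$ on $\sigma(1)$. Put $z'=a-\eta-q$. Then $z$ and $z'$ lie in $E_{\nu-\alpha_T}$, with $z>-\one$, $z'<a$, and $z\le z'$ on $\sigma(1)$. Now apply Lemma \ref{lem:box}.
\end{proof}

For a finite set $W$, a \emph{chain on $W$} is an integral oriented chain of the augmented complex of the full simplex with vertex set $W$. This complex is exact if $W\ne\emptyset$, because the cone from a vertex $v$ satisfies $\partial(v*Y)=Y-v*\partial Y$.

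Fix a cut $\Lambda$ and an ordering of its crossing edges. To each face $Z$ of the cube we attach a chain $H(Z)$ of dimension $\dim Z-1$ on the set of crossing edges of $Z$. For a vertex, it is the empty simplex if the vertex is in $\Lambda$, and $0$ otherwise. For $\dim Z\ge1$, we set
\[
H(Z)=v*H(\partial Z),
\]
where $v$ is the first crossing edge of $Z$. If there is none we set $H(Z)=0$; all vertices of $Z$ then lie on the same side of the cut, so $H(\partial Z)=0$. By induction, $\partial H(Z)=H(\partial Z)$ for all $Z$.

\begin{definition}\label{def:morley}
Let $\nu$ be admissible for $\Lambda$. For $x^\mu\in R_\nu$ and $m\in\cA$, place the crossing edge $(T,i)$ at the point
\[
m_T+z_{T,i}(m_i)-\mu\in M_\RR .
\]
The conditions on the $z_{T,i}(a)$ are open, so we may assume that these families are generic. Let $\varepsilon(\mu,m)\in\ZZ$ be the value of $\theta$ on the $n$-chain $H([\emptyset,V])$ placed in this way. The \emph{toric Morley forms} are
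\[
\Morl_\mu=\sum_{m\in\cA}\varepsilon(\mu,m)\,c_m\,x^{m_V-\mu-\one}.
\]
For a linear form $\phi$ on $C_\nu$, we put $\Morl(\phi)=\sum_{x^\mu\in R_\nu}\phi(x^\mu)\Morl_\mu$.
\end{definition}

If $\varepsilon(\mu,m)\ne0$, then $\mu$ is a convex combination of vectors $<m_V$. Hence $\Morl_\mu$ is a polynomial of degree $\delta-\nu$. For $\Lambda=\{\emptyset\}$, the chain $H([\emptyset,V])$ is the simplex $((\emptyset,0),\dots,(\emptyset,n))$, and we recover $\Sylv_\mu$.

\begin{theorem}\label{thm:morley}
Let $\nu$ be admissible for a cut $\Lambda$. For all $\phi\in\Hom_A(B_\nu,A)$ and $Q\in C_\nu$,
\begin{equation}\label{eq:morley}
Q\Morl(\phi)\equiv\phi(Q)\Sylv_0\pmod I .
\end{equation}
The same congruence holds over any $A$-algebra $A'$, for every $A'$-linear form $\phi$ on $B_\nu\otimes_AA'$. Over $A$, we have $\Morl(\phi)\in\Isat$ and $\Phi_\nu(\Morl(\phi))=\phi$. Thus $\Phi_\nu$ is split surjective.
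\end{theorem}

\begin{proof}
We may assume that $R_\nu\ne0$ and that $Q=x^\kappa$ is a monomial. We will construct a homotopy between the cuts $\Lambda$ and $\{\emptyset\}$, and examine it on the facets of the cube.

\emph{Step 1: auxiliary points.} For every nonempty $T\in\Lambda$ there is $y_T\in E_{\nu-\alpha_T}$ with $-\one<y_T<\kappa$. To see this, choose a maximal $T'\in\Lambda$ containing $T$, and an index $i\notin T'$. Given $\sigma\in\Sigma(n)$, the vector
\[
z=z_{T',i}(m_{i,\sigma})+\sum_{j\in T'\setminus T}m_{j,\sigma}\in E_{\nu-\alpha_T}
\]
is $>-\one$ and is negative on $\sigma(1)$. As $\alpha_T$ is nef and big, it has a positive exponent $q$ with $q\le-z$ on $\sigma(1)$. Lemma \ref{lem:box} applies with $z'=\kappa-q$.

\emph{Step 2: the homotopy.} Let $H'$ be the chain map attached to the cut $\{\emptyset\}$, whose crossing edges we denote by new symbols $v_0,\dots,v_n$. For a face $Z$, let $W(Z)$ be the disjoint union of the crossing edges of $\Lambda$ in $Z$, the edges $v_i$ in $Z$, and the nonempty $T\in\Lambda$ that are vertices of $Z$. By induction on $\dim Z$, there are chains $Y(Z)$ of dimension $\dim Z$ on $W(Z)$ with
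\begin{equation}\label{eq:homotopy}
\partial Y(Z)=H(Z)-H'(Z)-Y(\partial Z).
\end{equation}
Indeed, the right side is a cycle on $W(Z)$, so it is a boundary if $W(Z)\ne\emptyset$. If $W(Z)=\emptyset$ it is zero. This is automatic for $\dim Z\ge1$, and for a vertex it holds because $H$ and $H'$ differ only at the nonempty members of $\Lambda$.

\emph{Step 3: placing the homotopy.} Choose positive vectors $q_i\in E_{\alpha_i}$ and a small $\tau>0$. For $x^\mu\in R_\nu$ and $m\in\cA$, place each $w\in W([\emptyset,V])$ at $g(w)-\mu$, where
\[
g(T,i)=m_T+z_{T,i}(m_i),\qquad g(v_i)=\kappa+\tau(m_i-q_i),\qquad g(T)=m_T+y_T .
\]
After moving the $q_i$ and the $y_T$ slightly, all these families are generic. For an $n$-chain $Y$, let $\theta_{\mu,m}(Y)$ be the value of $\theta$ on the placed chain, and consider the Laurent polynomial
\[
\langle Y\rangle=\sum_{x^\mu\in R_\nu}\ \sum_{m\in\cA}\phi(x^\mu)\,\theta_{\mu,m}(Y)\,c_m\,x^{\kappa+m_V-\mu-\one}.
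\]
It vanishes on boundaries by Lemma \ref{lem:chain}. By definition, $\langle H([\emptyset,V])\rangle=x^\kappa\Morl(\phi)$. Since $\tau$ is small, the simplex with vertices $g(v_i)$ contains no integer point except possibly $\kappa$. Since $\theta$ is invariant under positive scaling, $\langle H'([\emptyset,V])\rangle=\phi(x^\kappa)\Sylv_0$. By \eqref{eq:homotopy}, it remains to prove that $\langle Y(Z)\rangle\in I$ for each facet $Z$ of the cube.

\emph{Step 4: the facet $Z=[\emptyset,V\setminus j]$.} For $w\in W(Z)$, the point $g(w)$ does not depend on $m_j$, and $g(w)<\kappa+m_{V\setminus j}$. So $\theta_{\mu,m}(Y(Z))$ does not depend on $m_j$, and it vanishes unless $x^{\kappa+m_{V\setminus j}-\mu-\one}$ is a polynomial. Summing first over $m_j$, we get $\langle Y(Z)\rangle\in F_jC$.

\emph{Step 5: the facet $Z=[\{j\},V]$.} The elements of $W(Z)$ have the form $(T,i)$ or $T$, with $j\in T$. For each of them, $g(w)-m_j$ does not depend on $m_j$ and is $>-\one$. So $\theta_{\mu,m}(Y(Z))$ depends only on $\mu'=\mu-m_j$ and $(m_i)_{i\ne j}$, and it vanishes unless $\mu'\ge0$. The exponent $\kappa+m_V-\mu-\one$ also depends only on these data. For fixed $\mu'\ge0$ and $(m_i)_{i\neq j}$, the sum over $m_j$ therefore has the factor
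\[
\sum_{m_j\in\cA_j}c_{j,m_j}\phi(x^{\mu'+m_j})=\phi(x^{\mu'}F_j)=0 .
\]
Thus $\langle Y(Z)\rangle=0$, and \eqref{eq:morley} is proved. The argument is unchanged over $A'$.

By \eqref{eq:morley}, $x^\kappa\Morl(\phi)\in\Isat$, so $\Morl(\phi)\in\Isat$ by Lemma \ref{lem:regular}. Comparing \eqref{eq:morley} with \eqref{eq:pairing} gives $\Phi_\nu(\Morl(\phi))=\phi$.
\end{proof}

\begin{corollary}\label{cor:comparable}
If $\nu$ is comparable, then $\Phi_\nu$ is an isomorphism with inverse $\phi\mapsto\Morl(\phi)$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:vanishing}, applied to the classes $\nu-\alpha_J$, gives $\delta-\nu\notin\Gamma_1$. Now combine Proposition \ref{prop:Phi}, Lemma \ref{lem:admissible} and Theorem \ref{thm:morley}.
\end{proof}

This proves Theorem \ref{thmB}. If $\Cl(X_\Sigma)$ has rank one, every $\nu$ with $R_\nu\ne0$ and $R_{\delta-\nu}\neq0$ is comparable. On $\PP^n$ we thus recover the full range of Jouanolou's Morley forms.

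\begin{example}
Let $X_\Sigma$ be arbitrary, let all the $\alpha_i$ equal $\alpha$, and let $\nu=k\alpha$ with $0\le k\le n$. This class is comparable, with $\Lambda=\{T:|T|\le k\}$. Up to a small perturbation we may take $z_{T,i}(a)=\tau(a-q)$, where $q\in E_\alpha$ is positive and general and $\tau>0$ is small. The crossing edges correspond to the vertices of the section $\sum_i\lambda_i=k+\tau$ of the cube, and $H([\emptyset,V])$ triangulates this section. It is placed by the affine map $\lambda\mapsto\sum_i\lambda_im_i-\tau q-\mu$. Hence
\[
\Morl_\mu=\sum\,[a_0,\dots,a_n]\;x^{a_0+\dots+a_n-\mu-\one},
\]
where the sum runs over the $n$-simplices with vertices in $\cA_0$, positively oriented, whose parallelepiped $\{\sum_i\lambda_ia_i:0\le\lambda_i\le1\}$ contains $\mu+\tau q$.
\end{example}

\section{Integrality of the duality}\label{sec:integral}

The forms of the last two sections have integer coefficients. We now determine the dimensions in which this can be achieved for all degrees outside $\Gamma_0\cup\Gamma_1$.

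\begin{theorem}\label{thm:integral}
\leavevmode
\begin{itemize}
\item[i)] If $n\le4$, there is a filling over $\ZZ$. The resulting forms \eqref{eq:filledform} satisfy Theorem \ref{thm:duality} over $\ZZ$ and over every field.
\item[ii)] For every $n\ge5$ there are a smooth $X_\Sigma$, classes $\alpha_i$ and a nef class $\nu$ with the following properties. Over $\QQ$, we have $\delta-\nu\notin\Gamma_0\cup\Gamma_1$ and $B_\nu=C_\nu$, so $(\Isat/I)_{\delta-\nu}$ has a basis dual to the monomials. This basis cannot be represented by forms with integer coefficients, and $\Phi_\nu$ is not surjective over $\mathbb F_2$.
\end{itemize}
\end{theorem}

\begin{proof}
By Alexander duality, a subcomplex of a sphere of dimension at most $3$ has torsion-free homology. So for $n\le4$ the boundaries form a direct summand of each $\cC_k(S)$ over $\ZZ$, and a filling exists. It remains a filling after base change. This proves i).

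For ii), let $\mathfrak r\subset\kk[y_0,\dots,y_n]$ be the Stanley--Reisner ideal of the six-vertex triangulation of the real projective plane, in the variables $y_0,\dots,y_5$. It is generated by ten squarefree cubics, and the quotient ring has Hilbert series $(1+3t+6t^2)/(1-t)^{n-2}$. By Reisner \cite{Rei}, this ring is Cohen--Macaulay over a field if and only if the characteristic is not $2$.

Choose a toric birational morphism $\varphi:X_\Sigma\to\PP^n$, with $X_\Sigma$ smooth and projective, such that $\mathfrak r\,\mathcal O_{X_\Sigma}=\mathcal O(-D)$ is invertible. Let $\ell$ be the pullback of the hyperplane class, and put
\[
\nu=3\ell-[D],\qquad\alpha_0=\dots=\alpha_{n-3}=\ell,\qquad\alpha_{n-2}=\alpha_{n-1}=\alpha_n=\nu+\ell .
\]
The class $\nu$ is globally generated by the ten cubics. The higher direct images of $\mathcal O(-D)$ vanish, by Demazure vanishing \cite[Theorem 9.2.3]{CLS} over the affine charts of $\PP^n$. Its direct image is the integral closure of $\widetilde{\mathfrak r}$, which is $\widetilde{\mathfrak r}$ because $\mathfrak r$ is radical. So $\nu-j\ell$ has the cohomology of $\widetilde{\mathfrak r}(3-j)$. In particular $R_\nu\simeq\mathfrak r_3$, and $R_{\nu-\alpha_i}=0$ for all $i$, whence $B_\nu=C_\nu$.

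Over $\QQ$, an Artinian reduction of the quotient by $\mathfrak r$ is a polynomial ring in three variables modulo the cube of its maximal ideal. So $\mathfrak r$ has a linear resolution with shifts $3,4,5$, and $\widetilde{\mathfrak r}(3-j)$ has no cohomology for $1\le j\le n-2$. By Serre duality, $\alpha_J-\beta-\nu$ has no cohomology when $\emptyset\ne J\subset\{0,\dots,n-3\}$. For every other nonempty $J$, the class $\alpha_J-\nu$ is nef and big, and Lemma \ref{lem:vanishing} applies. Thus $\delta-\nu\notin\Gamma_0\cup\Gamma_1$, and Theorem \ref{thm:duality} gives the dual basis.

Now work over $\mathbb F_2$. The forms $F_0,\dots,F_{n-3}$ are generic linear forms in the $y_k$. Over the field generated by their coefficients, they are a system of parameters of the quotient by $\mathfrak r$. Suppose that the ten cubics were linearly independent modulo these forms. They would then span all cubics in the three remaining variables. The Artinian reduction would have length $10$, equal to the multiplicity, and the ring would be Cohen--Macaulay, which is false. Clearing denominators in a linear dependence gives a nonzero $Q\in C_\nu$, free of the coefficients of $F_n$, whose product with the monomial defining $D$ lies in $I$. By Lemma \ref{lem:regular}, $Q\in\Isat$.

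For a monomial $x^a\in R_{\delta-\nu}$, the class of $x^aQ$ lies in $A\sylv_0$. It has degree $0$ in the coefficients of $F_n$, while $\sylv_0$ has degree $1$, so it vanishes. Hence $QC_{\delta-\nu}\subset I$. By \eqref{eq:pairing}, the image of $\Phi_\nu$ annihilates $Q$, so $\Phi_\nu$ is not surjective.

Finally, suppose that forms $P_\mu$ with integer coefficients represent the dual basis over $\QQ$. Over $\ZZ$, the group $B_\delta$ is an extension of $(C/\Isat)_\delta$ by $A\sylv_0$, so it is torsion-free by Lemma \ref{lem:regular}. The duality relations therefore hold over $\ZZ$, hence over $\mathbb F_2$. There they give $QP_\mu\equiv Q_\mu\Sylv_0$ modulo $I$, where $Q_\mu$ is the coefficient of $x^\mu$ in $Q$. Since $QP_\mu\in I$, every $Q_\mu$ is zero, a contradiction.
\end{proof}

Together with Theorem \ref{thm:duality}, this proves Theorem \ref{thmC}.

\section{Application to sparse resultants and elimination matrices}\label{sec:appl}

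In this section $\kk$ is a field of characteristic $0$. The sparse resultant $\Res$ is a power of an irreducible polynomial, whose zeros are the systems with a solution in $X_\Sigma$. Its degree in the coefficients of $F_0$ is the intersection number $\alpha_1\cdots\alpha_n$, that is, the mixed volume of the corresponding polytopes \cite{DS}.

For a comparable class $\nu$, consider the complex of free $A$-modules with terms
\[
\mathcal W_p=(K_p)_{\delta-\nu}\oplus\big((K_{1-p})_\nu\big)^\vee .
\]
Its differential consists of the Koszul differential, its transpose, and the block $\Morl:C_\nu^\vee\to C_{\delta-\nu}$ from $\mathcal W_1$ to $\mathcal W_0$. For $\PP^n$, this is the shape of the complexes of D'Andrea and Dickenstein \cite[\S5]{DD}. Statements of the following kind are proved in \cite[Theorems 5.2 and 6.1]{BC} for the cut $\{\emptyset\}$ on smooth $\sigma$-positive varieties.

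\begin{theorem}
Let $\nu$ be comparable.
\begin{itemize}
\item[i)] The determinant of $\mathcal W_\bullet$ equals $\Res$ up to a nonzero scalar.
\item[ii)] Suppose that $\nu$ is nef and every $\alpha_i-\nu$ is nef and big, and use the Sylvester forms in $\mathcal W_\bullet$. Let $f$ be a specialization to a field whose zero scheme $V(f)\subset X_\Sigma$ is finite. Then the cokernel of $\mathcal W_1(f)\to\mathcal W_0(f)$ is $H^0(\mathcal O(\delta-\nu)\otimes\mathcal O_{V(f)})$. If $\delta-\nu$ is Cartier near $V(f)$, its dimension is the number of solutions counted with multiplicity.
\end{itemize}
\end{theorem}

\begin{proof}
Let $D(f)$ be the total complex of the specialized double complex, with $D_k^l$ in degree $l-k$. By Lemma \ref{lem:vanishing}, the homology of $\partial$ is concentrated at $k=0$, where it is the sum of the duals of the $R_{\nu-\alpha_J}$. So $D(f)$ is quasi-isomorphic to $(K_\bullet(f)_\nu)^\vee$, which sits in degrees $\ge0$.

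Suppose that $V(f)=\emptyset$. Then $d$ is exact everywhere for $k\le n$, so $D(f)$ is also quasi-isomorphic to $K_\bullet(f)_{\delta-\nu}$, which sits in degrees $\le0$. Both complexes are therefore exact outside degree $0$, and $\dim B(f)_{\delta-\nu}=\dim B(f)_\nu$. The argument leading to \eqref{eq:trivial} applies to $f$, so the specialized staircase of $\Sylv_0$ shows that $\Sylv_0(f)\notin I(f)$. By \eqref{eq:morley}, the map $\Morl:B(f)_\nu^\vee\to B(f)_{\delta-\nu}$ is injective, hence bijective. Thus $\mathcal W_\bullet(f)$ is exact.

It follows that $\det\mathcal W_\bullet$ has no zeros or poles outside the irreducible hypersurface $\Res=0$, and it suffices to compare degrees in the coefficients of $F_0$. Give the summands $C_{\alpha_J-\beta-\nu}$ and $C^\vee_{\nu-\alpha_J}$ weight $1$ if $0\notin J$, and weight $0$ otherwise. The differentials are homogeneous for these weights. The ranks of the two summands are $h^0$ and $h^n$ of $\mathcal O(\alpha_J-\beta-\nu)$, whose other cohomology vanishes. So the degree of the determinant \cite[Appendix A]{GKZ} is
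\[
\sum_{J\subset\{1,\dots,n\}}(-1)^{n-|J|}\,\chi\big(\mathcal O(\alpha_J-\beta-\nu)\big).
\]
This equals $\alpha_1\cdots\alpha_n$ because $\mathcal O(-\beta-\nu)$ has rank one, which proves i).

In ii), the cohomology of $D(f)$ is $R_\nu^\vee$, in degree $0$. It is spanned by the specialized staircases of the $\Sylv_\mu$, taken with suitable signs. Let $D'(f)$ be the subcomplex of the terms with $k\le n$. It computes the hypercohomology of the sheafified Koszul complex in degree $\delta-\nu$, shifted by one. The homology sheaves have finite support, so $H^1(D'(f))=H^0(\mathcal O(\delta-\nu)\otimes\mathcal O_{V(f)})$. The exact sequence $H^0(D(f))\to B(f)_{\delta-\nu}\to H^1(D'(f))\to0$ now gives ii).
\end{proof}

In Example \ref{ex:hexagon}, the complex $\mathcal W_\bullet$ is a single $12\times12$ matrix. It has nine columns of multiples of the $F_i$ and three columns of Sylvester forms, and its determinant is the resultant of the hexagon.

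\end{document}
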